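# Exact asymptotics of the worst-case error in the martingale central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berry–Esseen bounds for martingales have two terms, one for the size of the increments and one for the fluctuation of the quadratic variation. Their orders are known to be optimal. We find the sharp constant of each term and prove that the worst-case error is asymptotic to their sum, whatever their relative sizes. We also determine the order of the worst-case error when the whole law of the quadratic variation is prescribed.

## 1. Introduction

Let $\xi=(\xi_i,\mathcal F_i)_{1\le i\le n}$ be a martingale difference sequence, and write $E_i=E[\,\cdot\mid\mathcal F_i]$. The σ-field $\mathcal F_0$ need not be trivial. Put
$$\sigma_i^2=E_{i-1}\xi_i^2,\qquad S_k=\sum_{i\le k}\xi_i,\qquad V_k=\sum_{i\le k}\sigma_i^2,\qquad S=S_n,\qquad V=V_n,$$
$$D=\sup_x|P(S\le x)-\Phi(x)|.$$
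Here $\Phi$ is the standard normal distribution function, and $\phi=\Phi'$. Throughout, $B$ is a standard Brownian motion and $c,C$ are positive absolute constants.

### Known results

Suppose $\xi_i=X_i/s$, where $|X_i|\le\gamma$ and $s^2=\sum EX_i^2$. Extending work of Bolthausen [1], Mourrat [8] proved for $1\le p<\infty$ that
$$D\le C_{p,\gamma}\Big[\frac{n\log n}{s^3}+\big(\|V-1\|_p^p+s^{-2p}\big)^{1/(2p+1)}\Big].\tag{1}$$
He also showed that the order of the term $\|V-1\|_p^{p/(2p+1)}$, which goes back to Heyde–Brown and Haeusler [6], cannot be improved. Bolthausen had shown the same for the rate $\log n/\sqrt n$ when $V=1$.

For $|\xi_i|\le\varepsilon\le1/2$, the best results known to us are the following.

* The bound $D\le C(\varepsilon\log(1/\varepsilon)+\|V-1\|_\infty^{1/2})$ is due to Grama; see [4]. El Machkouri–Ouchti [2] and Fan [3] give versions under conditional moment assumptions.
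* Fan [3] improved (1) to $D\le C_p(\varepsilon^{2p}+\|V-1\|_p^p)^{1/(2p+1)}$. The smaller expression $\varepsilon\log(1/\varepsilon)+\|V-1\|_p^{p/(2p+1)}$ arises from the nonuniform estimates of Joos [7]; see the account in [5].
* The logarithm disappears when the conditional third moments vanish (Renz [9], Wu–Ma–Sang–Fan [11]).
* Su and Sun [10] determine the worst-case error over rectangles in high dimension, up to constants and powers of $\log n$.

All of these concern orders of magnitude. To our knowledge, the sharp constant was not known for either term.

### New results

For $0<\varepsilon\le1$ and $0\le\beta\le\varepsilon$, let $\mathcal M(\varepsilon,\beta)$ consist of the martingale difference sequences, of any finite length, with
$$E_{i-1}\xi_i^4\le\varepsilon^2\sigma_i^2,\qquad |E_{i-1}\xi_i^3|\le\beta\sigma_i^2 .$$
Every sequence with $|\xi_i|\le\varepsilon$ belongs to $\mathcal M(\varepsilon,\varepsilon)$. With the normalization $EV=1$ of [8], define
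$$\Delta_p(\varepsilon,\beta,\delta)=\sup\{D:\ \xi\in\mathcal M(\varepsilon,\beta),\ EV=1,\ \|V-1\|_p\le\delta\}.$$

The sharp constants are
$$c_*=\frac{2}{3\pi\sqrt e},\qquad c_\infty=\frac{\sqrt2}{\pi},\qquad c_1=3\min_{\lambda>0}\Big(\frac{(1+\lambda)F(\lambda)^2}{16\pi}\Big)^{1/3},$$
where
$$F(\lambda)=\frac13+\int_0^\infty\Big(E(1-|B_s|)_+-2\lambda E|B_s|\Big)_+ds .$$
For $1<p<\infty$ they are
$$c_p=(2p+1)\Big(\frac{A_p}{2p\sqrt{2\pi}}\Big)^{\frac{2p}{2p+1}},\qquad A_p=\int_{\mathbb R}\Big(\sup_\tau\big\{P(x+B_\tau\ge0)-E|\tau-1|^p\big\}-\Phi(x)\Big)dx,$$
where $\tau$ runs over bounded stopping times. We show that $0<c_p<0.85$ for every $p\in[1,\infty]$.

**Theorem 1.** Let $1\le p\le\infty$ and $\eta=\delta^{p/(2p+1)}$, with $\eta=\sqrt\delta$ if $p=\infty$. For every $\theta>0$ there is $K=K(p,\theta)$ such that, whenever $\eta\le1/K$,
$$\Big|\Delta_p(\varepsilon,\beta,\delta)-c_*\beta\log\frac1\varepsilon-c_p\eta\Big|\le\theta\eta+K\varepsilon .$$
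The same holds if the supremum is restricted to sequences with $|\xi_i|\le\varepsilon$ and their natural filtration.

In particular, in the setting of (1), the worst case over sequences of any length with given $s$ and with $\|V-1\|_p\le\delta$ is
$$\sup D=(1+o(1))\Big[\frac{2\gamma}{3\pi\sqrt e}\,\frac{\log s}{s}+c_p\,\delta^{p/(2p+1)}\Big]$$
as $s\to\infty$ and $\delta\to0$ in any manner. This sharpens both the upper bound and the optimality theorem of [8].

The sharp logarithmic term also holds in a nonasymptotic inequality.

**Theorem 2.** For $\xi\in\mathcal M(\varepsilon,\beta)$ and $\varepsilon\le h\le1$,
$$D\le c_*\beta\log(1/h)+Ch+P(|V-1|>h^2).$$

**Corollary 3.** Fix $\gamma\ge1$. Among sequences $\xi_i=X_i/\sqrt n$, $i\le n$, with $|X_i|\le\gamma$ and $E_{i-1}X_i^2=1$,
$$\sup D=\frac{\gamma-\gamma^{-1}}{3\pi\sqrt e}\,\frac{\log n}{\sqrt n}+O_\gamma(n^{-1/2}).$$

Finally, we prove optimality for each individual law of $V$.

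**Theorem 4.** Let $\mu$ be a boundedly supported law on $(0,\infty)$ with a median $v_0\in[1/2,2]$, and put
$$\kappa=\min\{h\ge0:\ \mu(|v-v_0|>h^2)\le h\}.$$
For $0<\varepsilon\le c$, with absolute implied constants,
$$\sup\{D:\ |\xi_i|\le\varepsilon,\ V\sim\mu\}\asymp\varepsilon\log(1/\varepsilon)+\kappa+|v_0-1|.$$

The upper bound here can also be deduced from Grama's bound by stopping. The new point is that every law attains it. The answer can be much smaller than all the $L^p$ bounds. If $V=1\pm\frac12$ with probability $q/2$ each and $V=1$ otherwise, then $\kappa\le q$, while $\|V-1\|_p^{p/(2p+1)}\ge q^{1/3}/\sqrt2$ for all $p\ge1$.

**Method.** We split the martingale when its variance reaches $1-h^2$. Before that time, conditional skewness contributes equally at each dyadic scale. After that time, the problem becomes one of optimal stopping for Brownian motion. Section 2 builds on the Lindeberg argument, time change and bootstrap of [1, 3, 4, 11]. The idea of changing the conditional law near the threshold to obtain lower bounds comes from [1, 8].

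## 2. An expansion and a local estimate

Let $\xi\in\mathcal M(\varepsilon,\beta)$. Jensen's inequality gives $\sigma_i\le\varepsilon$. The class is symmetric, so to bound $D$ it suffices to bound $P(S\ge a)-\Phi(-a)$ from above, uniformly in $a$.

After time $n$, append independent fair signs $\pm\varepsilon$. The symbols $S,V$ still refer to time $n$. Define
$$k(t)=\max\{k:V_k\le t\},\qquad M_t=S_{k(t)}.$$
Since $(V_k)$ is predictable, $k(t)$ is a bounded stopping time. Moreover,
$$t-\varepsilon^2<V_{k(t)}\le t,\qquad \{V\le t\}=\{n\le k(t)\},\qquad \{V\ge t\}\subset\{k(t)\le n\}.\tag{2}$$
For $V_{i-1}\le t<V_i$, put $b_t=E_{i-1}\xi_i^3/\sigma_i^2$, so that $|b_t|\le\beta$.

Let $H=\mathbf 1_{[0,\infty)}$, $\rho(x)=(1+x^2)^{-1}$ and $u_j(r,x)=\partial_x^j\,\Phi(x/\sqrt r)$. Then $\partial_ru_j=\frac12u_{j+2}$, and $|u_j(r,x)|\le Cr^{-j/2}\rho(x/\sqrt r)$ for $1\le j\le6$.

**Lemma 5.** Let $j\in\{0,1\}$, $T\ge0$ and $h\ge\varepsilon$. Put $r=r(t)=T+h^2-t$ and $R_t=E\rho((M_t-a)/\sqrt r)$. Then
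$$Eu_j(h^2,M_T-a)=u_j(T+h^2,-a)+\frac16\int_0^TE[b_t\,u_{j+3}(r,M_t-a)]\,dt+\mathcal E,$$
where
$$|\mathcal E|\le C\varepsilon^2\Big(\int_0^Tr^{-2-j/2}R_t\,dt+h^{-2-j}R_T\Big).$$

*Proof.* For $f=\Phi$ or $f=\phi$,
$$\Big|f(x+y)-\sum_{l=0}^3f^{(l)}(x)\frac{y^l}{l!}\Big|\le Cy^4\rho(x).\tag{3}$$
If $|y|\le(1+|x|)/2$, this follows from Taylor's formula. Otherwise $|f(x+y)-f(x)|$ and the three remaining terms are each at most $Cy^4\rho(x)$.

Work on the event $\{i\le k(T)\}\in\mathcal F_{i-1}$. Put $x=S_{i-1}-a$ and $r_i=r(V_i)\ge\varepsilon^2$. Expand $u_j(r_i,x+\xi_i)$ by (3), and expand $u_j(r_i+\sigma_i^2,x)$ to first order in $\sigma_i^2$. After conditioning, the terms $\frac12\sigma_i^2u_{j+2}$ cancel, leaving
$$E_{i-1}u_j(r_i,x+\xi_i)-u_j(r_{i-1},x)=\tfrac16u_{j+3}(r_i,x)E_{i-1}\xi_i^3+O\big(\varepsilon^2\sigma_i^2r_i^{-2-j/2}\rho(x/\sqrt{r_i})\big).$$
For $V_{i-1}\le t<V_i$ we have $M_t-a=x$, $r_i\le r\le r_i+\varepsilon^2\le2r_i$ and $|b_t|\le\sqrt r$. The right side therefore equals
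$$\int_{V_{i-1}}^{V_i}\Big[\tfrac16b_t\,u_{j+3}(r,x)+O\big(\varepsilon^2r^{-2-j/2}\rho(x/\sqrt r)\big)\Big]dt.$$
Sum over $i\le k(T)$ and take expectations. On the remaining interval $[V_{k(T)},T]$, of length less than $\varepsilon^2$, the process $M$ is constant. Including this interval changes each side by $O(\varepsilon^2h^{-2-j}R_T)$. ∎

Write
$$Y_h=(M_{1-h^2}-a)/h .$$
In the proofs below, $o(\cdot)$ refers to the regime
$$h\to0,\qquad\varepsilon/h\to0,\tag{R}$$
and is uniform in $a$, $\beta$ and $\xi\in\mathcal M(\varepsilon,\beta)$.

**Lemma 6.** If $\varepsilon\le h\le1$ and $g$ is Lipschitz with $|g|+|g'|\le\rho$ a.e., then
$$Eg(Y_h)=h\Big[\phi(a)\int g+O\big(\sqrt{\varepsilon/h}+\sqrt h\big)\Big].\tag{4}$$
In particular $E\rho(Y_h)\le Ch$. If $g$ is a fixed Borel function that is continuous a.e., with $g/\rho$ bounded, then
$$Eg(Y_h)=h\Big[\phi(a)\int g+o(1)\Big].\tag{5}$$

*Proof.* For $K\ge1$, consider the finite number
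$$Q=\sup\Big\{\frac{\sqrt{t+h^2}}{h}\,E\rho\Big(\frac{M_t-a}h\Big):\ 0\le t\le1,\ h\ge K\varepsilon,\ a\in\mathbb R\Big\}.$$
For $T\le1$ and $h\ge K\varepsilon$, we have $R_t\le Q\sqrt{r/(T+h^2)}$ in Lemma 5. With $j=1$, that lemma gives
$$|Eu_1(h^2,M_T-a)-u_1(T+h^2,a)|\le\frac{CQ\,\varepsilon}{h\sqrt{T+h^2}}.\tag{6}$$
Since $\rho\le C\rho*\phi$,
$$E\rho\Big(\frac{M_T-a}h\Big)\le Ch\int\rho(y)\,Eu_1(h^2,M_T-a-hy)\,dy\le\frac{Ch\,(1+Q/K)}{\sqrt{T+h^2}}.$$
Thus $Q\le C(1+Q/K)$, and a large absolute $K$ gives $Q\le C$. Since $\rho(x/h)\le\rho(x/(Kh))$, the supremum over all $h\ge\varepsilon$ is also bounded by an absolute constant. Hence (6) holds for all $h\ge\varepsilon$, with $Q$ replaced by $C$.

To prove (4) we may assume $h\le1/2$. Let $T=1-h^2$, $\zeta=\sqrt{\varepsilon/h}$ and $\tilde g=g*u_1(\zeta^2,\cdot)$. From $\rho(x+y)\le2(1+y^2)\rho(x)$ we get $|g-\tilde g|\le C\zeta\rho$, and so $E|g-\tilde g|(Y_h)\le C\zeta h$. Also,
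$$E\tilde g(Y_h)=h\int g(y)\,Eu_1(\varepsilon h,M_T-a-hy)\,dy.$$
By (6) at scale $\sqrt{\varepsilon h}\ge\varepsilon$, the inner expectation equals
$$u_1(T+\varepsilon h,a+hy)+O(\zeta)=\phi(a)+O\big(\zeta+h^2+\sqrt{h|y|}\big).$$
Since $\int\rho(y)\sqrt{|y|}\,dy<\infty$, this proves (4).

In (5), $g$ is locally Riemann integrable. It therefore lies between two constant multiples of functions allowed in (4) whose integrals are arbitrarily close. ∎

## 3. The logarithmic term

Let $\varepsilon\le h\le1$ and $T=1-h^2$. Lemma 5 with $j=0$ and $R_t\le C\sqrt r$ gives
$$E\Phi(Y_h)-\Phi(-a)=\frac16\int_{h^2}^1r^{-3/2}E\big[b_{1-r}\,\phi''(Y_{\sqrt r})\big]dr+O(\varepsilon).\tag{7}$$
Since $\int|\phi''|=4\phi(1)$, estimate (4) gives
$$\frac16\int_{h^2}^1r^{-3/2}E|\phi''(Y_{\sqrt r})|\,dr=\frac43\phi(1)\phi(a)\log\frac1h+O(1).\tag{8}$$
Here the error is controlled by $\int_{h^2}^1(\sqrt\varepsilon\,r^{-1/4}+r^{1/4})\,dr/r\le8$. As $\frac43\phi(1)\phi(0)=c_*$, we obtain
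$$E\Phi(Y_h)-\Phi(-a)\le c_*\beta\log(1/h)+C\varepsilon.\tag{9}$$

**Proof of Theorem 2.** By (2), $|V-1|\le h^2$ implies $k(T)\le n\le k(1+h^2)$. The variance accumulated between these two stopping times is at most $3h^2$. Doob's inequality therefore gives
$$P\big(H(S-a)\ne H(Y_h),\ |V-1|\le h^2\ \big|\ \mathcal F_{k(T)}\big)\le\min(1,3/Y_h^2)\le4\rho(Y_h).\tag{10}$$
Since $|H-\Phi|\le C\rho$, Lemma 6 yields
$$|P(S\ge a)-E\Phi(Y_h)|\le Ch+P(|V-1|>h^2).\tag{11}$$
Combine this with (9). ∎

**The skewed walk.** Take $a=0$, $d>0$ and $0\le b\le\varepsilon-d/\varepsilon$. While $V_{i-1}<1$, let the conditional law of $\xi_i$ be the centred law on the two roots of
$$x^2-b^{(i)}x-d=0,\qquad b^{(i)}=b\operatorname{sgn}\phi''\big(S_{i-1}/\sqrt{1-V_{i-1}}\big).$$
Then $|\xi_i|\le\varepsilon$, $\sigma_i^2=d$ and $E_{i-1}\xi_i^3=b^{(i)}d$. Run the walk until its variance is at least $1-h^2$.

Increasing $r\ge\varepsilon^2$ by at most $\varepsilon^2$ changes $\phi''(x/\sqrt r)$ by at most $C\varepsilon^2r^{-1}\rho(x/\sqrt r)$. Hence, in (7),
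$$b_{1-r}\,\phi''(Y_{\sqrt r})\ge b\,|\phi''(Y_{\sqrt r})|-C\varepsilon^3r^{-1}\rho(Y_{\sqrt r}).$$
The last term contributes $O(\varepsilon^3/h^2)$. By (8),
$$E\Phi(Y_h)\ge\tfrac12+c_*b\log(1/h)-C\varepsilon.\tag{12}$$
Now take $n$ steps with $d=1/n$, so that $V=1$. Then (11) and (12) with $h=\varepsilon$ give
$$P(S\ge0)\ge\tfrac12+c_*b\log(1/\varepsilon)-C\varepsilon.\tag{13}$$

**Proof of Corollary 3.** Expanding $E_{i-1}[(\gamma\mp X_i)(X_i\pm\gamma^{-1})^2]\ge0$ gives $|E_{i-1}X_i^3|\le\gamma-\gamma^{-1}$. For $n\ge\gamma^2$, apply Theorem 2 and (13) with $h=\varepsilon=\gamma/\sqrt n$ and $b=\beta=(\gamma-\gamma^{-1})/\sqrt n=\varepsilon-d/\varepsilon$. ∎

## 4. The stopping problem

A *cost* is one of the following functions on $\mathbb R$:

* $\psi_p(t)=|t-1|^p$, for $1\le p<\infty$;
* $\psi_\infty$, equal to $0$ on $[0,2]$ and $+\infty$ elsewhere;
* $\psi^\alpha(t)=\alpha_+(t-1)_++\alpha_-(1-t)_+$, for $\alpha=(\alpha_+,\alpha_-)\in[1,\infty)^2$.

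Each cost vanishes at $1$ and is at least $1$ outside $[0,2]$. Taking the supremum over bounded stopping times, put
$$U(x)=\sup_\tau E[H(x+B_\tau)-\psi(\tau)],\qquad A(\psi)=\int(U-\Phi).$$
The function $U$ is nondecreasing, and
$$\Phi(x)\le U(x)\le P\big(x+\max_{[0,2]}B\ge0\big),$$
with equality on the right for $\psi_\infty$. For integrable $X$ we have $\int(P(x+X\ge0)-\Phi(x))\,dx=EX$. Thus $A(\psi)\le A(\psi_\infty)=2/\sqrt\pi$, and $c_\infty=\phi(0)A(\psi_\infty)$.

Also $A(\psi)>0$. Indeed, choose $d>0$ with $\psi(1+d)<\Phi(-1)$. Stop at time $1+d$ if $x+B_1\in[-\sqrt d,0)$, and at time $1$ otherwise. This gives $U(x)>\Phi(x)$.

### Approximation by discrete rules

A *rule* is a family of stopping times $(\tau_x)_{x\in\mathbb R}$ of the following form, for some $R>0$ and positive integers $m,L$. If $|x|>R$, then $\tau_x=1$. If $|x|\le R$, then $\tau_x$ is the first $t\in\{1/m,2/m,\dots,L\}$ with $x+B_t\in I_t$, where the $I_t$ are fixed Borel sets and $I_L=\mathbb R$. Associate to a rule a number and a finite measure:
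$$\Gamma=\int_{-R}^R\big(P(x+B_{\tau_x}\ge0)-\Phi(x)\big)dx,\qquad \omega=\int_{-R}^RP(\tau_x\in\cdot)\,dx.$$
The integrands are continuous on $[-R,R]$, because the first Gaussian step is always taken.

**Lemma 7.** $A(\psi)$ is the supremum of $\Gamma-\int\psi\,d\omega$ over all rules. For $\psi_\infty$, rules with $L=2$ suffice.

*Proof.* Every rule gives at most $\int_{-R}^R(U-\Phi)\le A(\psi)$.

Conversely, let $U^m$ be the value when stopping is restricted to $\{1/m,\dots,L\}$, with $L=m$, or with $L=2$ for $\psi_\infty$. By backward induction it is attained by Borel stopping sets independent of $x$, and $\Phi\le U^m\le U$. Rounding a bounded stopping time up to the grid and using path continuity shows that $\liminf_mU^m(x)\ge U(x')$ for all $x'<x$. Hence $U^m\to U$ a.e. Apply dominated convergence, and then take $R$ large. ∎

### Piecewise linear costs

For $p=1$, the constraint $EV=1$ acts at leading order. This is why we need the asymmetric costs.

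**Lemma 8.** $A(\psi^\alpha)=\alpha_+^{-1/2}F(\alpha_-/\alpha_+)$.

*Proof.* Put $z=\sqrt{\alpha_+}$ and
$$w(x)=\min\{1,(1+zx)_+^2\},\qquad \nu(s)=zE(1-z|B_s|)_+-2\alpha_-E|B_s|.$$
We claim that
$$Ew(B_s)+\int_0^s\nu(s-t)\,u_1(t,0)\,dt=1-\alpha_-s.\tag{14}$$
Take Laplace transforms in $s$ with parameter $k^2/2$. The transform of $u_1(s,y)$ is $e^{-k|y|}/k$. With $I=\int_0^\infty(1-zy)_+e^{-ky}dy$, the two terms on the left have transforms $2k^{-2}(1-zI)$ and $2k^{-2}zI-4\alpha_-k^{-4}$. Their sum is the transform of the right side, which proves (14).

The function $\nu$ decreases strictly from $z$ to $-\infty$. Its zero $s_*$ is less than $1$, since otherwise (14) at $s=1$ would give $\alpha_-<1$.

Let $X_t=x+B_t$. Let $\ell$ be its local time at $0$, normalized so that $E\ell_t=\int_0^tu_1(s,x)\,ds$. Define
$$w_s(x)=E\Big[w(X_s)+\int_0^s\nu_+(s-t)\,d\ell_t\Big]\ge0.$$
By (14), $w_s(0)\ge1-\alpha_-s$, with equality for $s\le s_*$. The strong Markov property at the first zero of $X$ gives the same inequality for $x>0$. Consequently the continuous process
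$$N_t=\begin{cases}w_{1-t}(X_t),&t\le1,\\ w(X_t)-\alpha_+(t-1),&t\ge1,\end{cases}$$
dominates the payoff $H(X_t)-\psi^\alpha(t)$.

This process is a supermartingale. Before time $1$ its compensator is $\int_0^t\nu_+(1-s)\,d\ell_s$. After time $1$, use the Itô–Tanaka formula and $w''=2\alpha_+\mathbf 1_{(-1/z,0)}-2z\delta_0$.

Let $\tau$ be the first zero of $X$ in $[1-s_*,1]$. If there is none, let $\tau$ be the first $t\ge1$ with $X_t\notin(-1/z,0)$. Then $E\tau<\infty$, the process $N$ is a martingale up to $\tau$, and $N_\tau$ equals the payoff. Optional stopping and truncation of $\tau$ give $U=w_1$. Therefore
$$A(\psi^\alpha)=\int(w-H)+\int_0^\infty\nu_+=\frac1{3z}+\int_0^\infty\nu_+,$$
and Brownian scaling gives the stated formula. ∎

By dominated convergence, $F$ is differentiable on $(0,\infty)$. Also $F\ge1/3$, and $F(0+)=\infty$ because $E(1-|B_s|)_+\asymp s^{-1/2}$ for large $s$. So the minimum defining $c_1$ is attained.

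**Choice of cost.** For $p>1$, take $\psi=\psi_p$ and $\bar\alpha=1$. For $p=1$, fix $\alpha\in(1,\infty)^2$ such that $\alpha_-/\alpha_+$ attains that minimum, and take $\psi=\psi^\alpha$ and $\bar\alpha=(\alpha_++\alpha_-)/2$. With $A=A(\psi)$, we have for every finite $p$
$$c_p=(2p+1)\,\bar\alpha^{\frac1{2p+1}}\Big(\frac{\phi(0)A}{2p}\Big)^{\frac{2p}{2p+1}}=\min_{y>0}\big(\phi(0)Ay+\bar\alpha y^{-2p}\big).\tag{15}$$

To bound $c_p$ numerically, note that
$$H(y)-|t-1|^p\le\int_0^1H(y)\,\mathbf 1\{|t-1|\le u^{1/p}\}\,du.$$
Hence $A(\psi_p)\le\int_0^1E\max_{|t-1|\le u^{1/p}}B_t\,du=\frac2{\sqrt\pi}\frac{2p}{2p+1}$, which gives
$$c_p\le(2p+1)^{1/(2p+1)}c_\infty^{2p/(2p+1)}<0.85.$$
For $p=1$, this uses $\lambda=1$ in the definition of $c_1$.

## 5. The upper bound in Theorem 1

Put $T=1-h^2$, $Y=Y_h$ and $W=1+(V-1)/h^2$.

**Proposition 9.** Fix a cost $\psi$ and $\theta>0$. If $h$ and $\varepsilon/h$ are small enough, then every $\xi\in\mathcal M(\varepsilon,\beta)$ satisfies
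$$D\le c_*\beta\log(1/h)+(\phi(0)A(\psi)+\theta)h+(1+\theta)E\psi(W).$$

*Proof.* Fix $\vartheta\in(0,\theta]$. Choose an integer $L\ge2$ with $\vartheta\psi(L)\ge1$. For $\psi_\infty$ take $L=2$ instead; in that case we may assume $0\le W\le2$. Choose an integer $m\ge\vartheta^{-3}$ such that $\psi$ varies by at most $\vartheta$ on subintervals of $[0,L]$ of length $1/m$. For $0\le j\le mL$, set
$$t_j=T+jh^2/m,\qquad\mathcal G_j=\mathcal F_{k(t_j)},\qquad X_j=\frac{M_{t_j}-a}h+\vartheta,\qquad G_j(x)=H(x)-\psi(j/m).$$

*Step 1: comparison with Brownian motion.* Define $U_{mL}=G_{mL}$ and
$$U_j(x)=\max\{G_j(x),\,EU_{j+1}(x+B_{1/m})\}.$$
Then $U_0$ is the value of a discrete stopping problem, so $U_0\le U$. Each $U_j$ is nondecreasing with oscillation at most $1$.

Condition on any event in $\mathcal G_j$ of positive probability. Multiply the increments between $k(t_j)$ and $k(t_{j+1})$ by $\sqrt m/h$. They form an element of $\mathcal M(\varepsilon',\varepsilon')$, where $\varepsilon'=\varepsilon\sqrt m/h$, and their total conditional variance is within $\varepsilon'^2$ of $1$.

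By Theorem 2 at scale $\varepsilon'$, the law of $X_{j+1}-X_j$ given $\mathcal G_j$ is therefore a.s. within a deterministic Kolmogorov distance $o(1)$ of the law of $B_{1/m}$. It follows that $E[U_{j+1}(X_{j+1})\mid\mathcal G_j]\le U_j(X_j)+o(1)$.

By (2), $J=\min(\lceil mW\rceil_+,mL)$ is a $(\mathcal G_j)$-stopping time. Thus
$$E[G_J(X_J)\mid\mathcal G_0]\le U(Y+\vartheta)+o(1).\tag{16}$$

*Step 2: the actual payoff.* Let $\Pi=H(S-a)-(1+\vartheta)\psi(W)$. There are three cases.

* On $\{W<0\}$, which belongs to $\mathcal G_0$, we have $\Pi\le0\le U(Y+\vartheta)$.
* On $\{W>L\}$, we have $\Pi\le-\psi(L)\le G_J(X_J)$.
* On $\{0\le W\le L\}$, we have $\Pi\le G_J(X_J)+\vartheta+\mathbf 1\{|M_{t_J}-S|>\vartheta h\}$.

In the last case $k(T)\le n$. Given $\mathcal F_n$, the difference $M_{t_J}-S$ is a sum of appended signs with variance at most $h^2/m$. So the indicator has conditional expectation at most $1/(m\vartheta^2)\le\vartheta$. Together with (16), this shows that eventually in (R),
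$$E[\Pi\mid\mathcal G_0]\le U(Y+\vartheta)+3\vartheta.$$
Also $\Pi\le H(S-a)\mathbf 1\{|V-1|\le h^2\}$, so (10) gives $E[\Pi\mid\mathcal G_0]\le H(Y)+4\rho(Y)$.

*Step 3: averaging.* Put
$$g_\vartheta=\min\{U(\cdot+\vartheta)+3\vartheta,\ H+4\rho\}-\Phi.$$
This function is continuous a.e. and satisfies $0\le g_\vartheta\le C\rho$. By dominated convergence, $\limsup_{\vartheta\to0}\int g_\vartheta\le A(\psi)$. Step 2 gives
$$P(S\ge a)\le E\Phi(Y)+Eg_\vartheta(Y)+(1+\vartheta)E\psi(W).$$
Choose $\vartheta$ small, then apply (9) and (5). ∎

Now use the cost chosen in Section 4. For finite $p$, the conditions $EV=1$ and $\|V-1\|_p\le\delta$ give
$$E\psi(W)=\bar\alpha h^{-2p}E|V-1|^p\le\bar\alpha h^{-2p}\eta^{2p+1}.$$
Take $h=y\eta$, where $y$ is the minimizer in (15). For $p=\infty$ take $h=\eta$, so that $E\psi(W)=0$. Since $\theta$ in Proposition 9 is arbitrary, for each $\theta>0$ there is $K_0$ such that
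$$\Delta_p\le c_*\beta\log(1/\varepsilon)+(c_p+\theta)\eta\qquad\text{if }K_0\varepsilon\le\eta\le1/K_0.$$
If $\eta<K_0\varepsilon$, use Theorem 2 with $h=\max(\varepsilon,\eta)$. Since $P(|V-1|>\eta^2)\le\eta$, it gives $\Delta_p\le c_*\beta\log(1/\varepsilon)+C(1+K_0)\varepsilon$. This proves the upper bound.

## 6. The lower bound in Theorem 1

All examples in this section have increments bounded by $\varepsilon$ and use their natural filtration. Letting $n\to\infty$ in (13), with $b=\min(\beta,\varepsilon-d/\varepsilon)$, gives
$$\Delta_p\ge c_*\beta\log(1/\varepsilon)-C\varepsilon.$$
This suffices when $\eta/\varepsilon$ is bounded. It remains to treat $\eta\to0$ with $\varepsilon/\eta\to0$. We will take $h$ to be a fixed multiple of $\eta$, so that (R) holds.

**Construction.** Fix a rule and take $a=0$. Run the skewed walk with $b=(1-h)\beta$ until its variance is exactly $T=1-h^2$. Take its step variance so small that its increments are at most $(1-h/2)\varepsilon$ in absolute value.

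Continue with independent blocks of variance $h^2/m$, each consisting of many i.i.d. centred uniform increments. Apply the rule with $x=Y=M_T/h$, using the block sums divided by $h$ in place of the Brownian increments. Once the rule stops, all further increments are zero. Thus $W=1+(V-1)/h^2$ is the time at which the rule stops.

By the local limit theorem for densities, the block sums converge in total variation to Gaussian variables as the blocks are refined. Refine them until the joint total variation error is at most $h^2$ and all increments are bounded by $(1-h/2)\varepsilon$. Then (5) gives
$$P(S\ge0)=E\Phi(Y)+\phi(0)\Gamma h+o(h),\qquad Ef(W)=\phi(0)\,h\int f\,d\omega+o(h)$$
for every fixed real function $f$ with $f(1)=0$. Use (12), together with $\beta h\log(1/h)+\beta\log(h/\varepsilon)=o(h)$, to get
$$P(S\ge0)-\tfrac12\ge c_*\beta\log(1/\varepsilon)+\phi(0)\Gamma h-o(h).\tag{17}$$

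**Normalization.** We have $EV-1=h^3\big(\phi(0)\int(t-1)\,d\omega+o(1)\big)$. Divide all increments by $\sqrt{EV}$. For small $h$, the new sequence lies in $\mathcal M(\varepsilon,\beta)$, has increments bounded by $\varepsilon$, and still satisfies (17). Its quadratic variation $\tilde V=V/EV$ has mean $1$.

If $p=\infty$, take a rule with $L=2$ and $\Gamma$ close to $2/\sqrt\pi$. Then $\|\tilde V-1\|_\infty\le h^2(1+o(1))$. Taking $h=y\eta$ with $y<1$ close to $1$ finishes this case.

For finite $p$, the triangle inequality gives
$$E|\tilde V-1|^p\le h^{2p+1}\big(\phi(0)\,\Xi+o(1)\big),\qquad \Xi=\int|t-1|^pd\omega+\mathbf 1_{\{p=1\}}\Big|\int(t-1)\,d\omega\Big|.\tag{18}$$
Here we used $h^3=o(h^{2+1/p})$ when $p>1$.

**Choice of rule.** We claim that for each $A'\in(0,A)$, some rule satisfies
$$\Gamma-\bar\alpha\,\Xi>A'.\tag{19}$$
For $p>1$ this is Lemma 7.

For $p=1$, write $e_\pm=\int(t-1)_\pm\,d\omega$, $e=(e_+,e_-)$ and $\mathcal A(\alpha')=A(\psi^{\alpha'})$. Take a sequence of rules with $\Gamma-\alpha\cdot e\to\mathcal A(\alpha)$. Every rule satisfies $\Gamma-\alpha'\cdot e\le\mathcal A(\alpha')$. So for $\alpha'$ near $\alpha$,
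$$\limsup\,(\alpha-\alpha')\cdot e\le\mathcal A(\alpha')-\mathcal A(\alpha).$$
By Lemma 8, $\mathcal A$ is differentiable. Varying each coordinate in both directions gives $e\to-\nabla\mathcal A(\alpha)$.

Our $\alpha$ is an interior minimizer of $(\alpha_++\alpha_-)\mathcal A(\alpha)^2$, so the two partial derivatives of $\mathcal A$ agree there. Hence $e_+-e_-\to0$. It follows that $\bar\alpha\,\Xi-\alpha\cdot e\to0$, which proves (19).

**Choice of scale.** Fix a rule satisfying (19), and put $\Lambda=\Gamma-A'>\bar\alpha\,\Xi$. Define $h$ by
$$\phi(0)\Lambda h^{2p+1}=\bar\alpha\,\delta^p.$$
By (18), eventually $\|\tilde V-1\|_p\le\delta$. The arithmetic–geometric mean inequality gives
$$\Gamma=A'+\Lambda\ge(2p+1)\Big(\frac{A'}{2p}\Big)^{\frac{2p}{2p+1}}\Lambda^{\frac1{2p+1}}.$$
By (15), therefore, $\phi(0)\Gamma h\ge(A'/A)^{2p/(2p+1)}c_p\,\eta$. Insert this in (17) and take $A'$ close to $A$. This completes the proof of Theorem 1. ∎

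## 7. Proof of Theorem 4

For the upper bound, apply Theorem 2 to $\xi/\sqrt{v_0}$ with $h=\sqrt2\max(\varepsilon,\kappa)$; the case $h>1$ is trivial. Then use $\sup_x|\Phi(x/\sqrt{v_0})-\Phi(x)|\le C|v_0-1|$.

Let $\Delta$ denote the supremum in the theorem. We prove three lower bounds, which together suffice. Let $Z_1,Z_2$ be independent standardized sums of $N$ i.i.d. centred uniform variables, revealed one summand at a time. Since $\mu$ has bounded support, all increments below are bounded by $\varepsilon$ when $N$ is large. Auxiliary random choices are made at time $0$.

**(a) $\Delta\ge c\,\varepsilon\log(1/\varepsilon)$.** Draw $v\sim\mu$. If $v\le2$, which has probability at least $1/2$, use $\sqrt v$ times the walk in (13), with increment bound $\varepsilon/2$ and $b=\varepsilon/4$. Otherwise take $S=\sqrt vZ_1$. For small $\varepsilon$, this gives $P(S\ge0)-\frac12\ge c\,\varepsilon\log(1/\varepsilon)$.

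**(b) $\Delta\ge c|v_0-1|-C\kappa$.** Take $S=\sqrt vZ_1$ with $v\sim\mu$, and let $N\to\infty$. With $f(v)=\Phi(v^{-1/2})$, we get $\Delta\ge|\int f\,d\mu-f(1)|$. The function $f$ is bounded and Lipschitz, so $|\int f\,d\mu-f(v_0)|\le C\kappa$. Also $|f'|\ge c$ on $[1/2,2]$.

**(c) $\Delta\ge c\kappa$.** Let $0<h<\kappa\le1$ and $q=h/4$. For large $N$ there is $z\le h$ with $P(0\le Z_1\le z)=q$. At least one of the sets $\{v>v_0+h^2\}$ and $\{v<v_0-h^2\}$ has $\mu$-mass greater than $h/2$.

In the first case, draw $v_1$ and $v_2$ from $\mu$ conditioned on $\{v\le v_0\}$ and $\{v>v_0+h^2\}$ respectively, and put $G=\{-z\le Z_1<0\}$. In the second case, condition on $\{v<v_0-h^2\}$ and $\{v\ge v_0\}$ respectively, and put $G=\{Z_1\notin[0,z]\}$. In both cases $v_1\le2$ and $v_2-v_1\ge h^2$. Let
$$S=\sqrt{v_1}\,Z_1+\mathbf 1_G\sqrt{v_2-v_1}\,Z_2 .$$
Compare $S$ with $\sqrt{v_1}Z_1$ in the first case, and with $\sqrt{v_1}Z_1+\sqrt{v_2-v_1}Z_2$ in the second. Both comparison variables are symmetric, and we obtain
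$$P(S\ge0)\ge\tfrac12+qP(Z_2>\sqrt2)\ge\tfrac12+ch.$$
The quadratic variation is $v_2$ on $G$ and $v_1$ otherwise. In both cases its law $\mu'$ satisfies $\mu'\le2\mu$.

Use this martingale with probability $1/2$. Otherwise use $\sqrt vZ_1$ with $v\sim2\mu-\mu'$. The resulting martingale has $V\sim\mu$ and $D\ge ch/2$. Let $h\uparrow\kappa$. ∎
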